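\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\err}{err}

\title{The regularity lemma is effective only for dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We locate the density at which the regularity lemma stops being effective, answering a question of Lyons, Terlov, and Vidny\'anszky in the framework of action convergence. For graphs with $n$ vertices and degree bound $D\geq3$, where $(n,D)$ ranges over an arbitrary set, the size of an approximating graph has a computable bound if and only if $D/n$ is bounded away from zero. Ineffectiveness persists for $d$-regular expanders of arbitrarily large girth, for every $d\geq3$, although these graphs are locally indistinguishable. Moreover, no algorithm approximates the largest gap between the optima of two given local optimization problems on $d$-regular graphs of large girth.
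\end{abstract}
\maketitle

\section{Introduction and main results}

A regularity lemma replaces each graph in a class by a graph of bounded size with nearly the same statistics. For dense graphs, the size can be bounded explicitly \cite{FK}. For neighborhood statistics of bounded degree graphs, Alon observed that a bound exists by compactness, and Lov\'asz \cite{Lov} asked for an effective one. The following answer was deduced from the work of Bowen, Chapman, Lubotzky, and Vidick \cite{BCLV,BCV} on the Aldous--Lyons conjecture.

\begin{theorem}[Lyons, Terlov, Vidny\'anszky \cite{LTV}]\label{t:LTV}
Let $\Delta\geq3$. No computable function of $(\ve,r)$ bounds the number of vertices needed to approximate, within $\ve$, the $r$-neighborhood statistics of graphs of maximum degree at most $\Delta$.
\end{theorem}

In \cite[Section 5]{LTV} the authors ask for a description of the phase transition between these two behaviors as the density decreases. Among the frameworks they suggest is the action convergence of Backhausz and Szegedy \cite{BS}. It applies at every density, and for bounded degree graphs it agrees with local-global convergence \cite{BR,HLS}. We answer the question in this framework.

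Following \cite{Fre}, an \textbf{admissible pair} $(G,D)$ is a finite simple graph $G$ together with an integer $1\leq D\leq|V(G)|$ that bounds its degrees. Its \textbf{density} is $D/|V(G)|$. We often omit $D$, and for a regular graph we take $D$ to be the degree. Put
\[
Pf(v)=\frac1D\sum_{u\sim v}f(u).
\]
The \textbf{star statistic} $\mu_{G,c}$ of a coloring $c:V(G)\to[k]$ is the law of
\[
\big(c(v),\ (P\one_{c=j}(v))_{j\in[k]}\big)\in[k]\times[0,1]^k
\]
for a uniform vertex $v$. It records the color of $v$ and the color frequencies among its neighbors.

A $k$-color \textbf{objective} is a function $\varphi:[k]\times[0,1]^k\to[-1,1]$ that is $1$-Lipschitz in the second argument for the $\ell^1$ norm. It is \textbf{rational} if each $\varphi(i,\cdot)$ is a polynomial with rational coefficients. Its optimum is
\[
\opt_\varphi(G)=\max_c\int\varphi\,d\mu_{G,c}.
\]
Up to scaling, the maximum cut density and the independence ratio of $d$-regular graphs are examples. We compare two statistics by $\sup_\varphi|\int\varphi\,d\mu-\int\varphi\,d\mu'|$, and let $\dist_k(G,G')$ be the Hausdorff distance between the sets $\{\mu_{G,c}\}_c$ and $\{\mu_{G',c}\}_c$. In particular,
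\begin{equation}\label{e:opt}
|\opt_\varphi(G)-\opt_\varphi(G')|\leq\dist_k(G,G').
\end{equation}
Discretizing the test functions in \cite{BS} shows that convergence in every $\dist_k$ is action convergence of the operators $P$.

\begin{definition}
A \textbf{regularity bound} for a class of admissible pairs is a function $N(\ve,k)$, defined for rational $0<\ve\leq1$ and $k\geq1$, with the following property. For every $G$ in the class there is an admissible pair $G'$ on at most $N(\ve,k)$ vertices with $\dist_k(G,G')\leq\ve$.
\end{definition}

The pair $G'$ need not belong to the class, and it may have any density. By compactness, the class of all admissible pairs has a regularity bound.

\begin{theorem}[The phase transition]\label{t:phase}
Let $\cS$ be any nonempty set of pairs of integers $(n,D)$ with $3\leq D\leq n$, and let $p=\inf_{\cS}D/n$. Consider the class of admissible pairs $(G,D)$ with $(|V(G)|,D)\in\cS$.
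\begin{enumerate}
\item If $p>0$, then $\exp(Ck^2/(\ve p)^2)$ is a regularity bound, where $C$ is an absolute constant.
\item If $p=0$, then every regularity bound computes the halting problem.
\end{enumerate}
\end{theorem}

Part (1) is a standard consequence of dense graph limit theory, and the new statement is part (2). It applies to $D=\lceil n^{\alpha}\rceil$ for every $0<\alpha<1$, and even to $D=\lceil n/\log\log n\rceil$. Thus there is no effective regime of intermediate density. The optimal bound for pairs of density at least $p$ is explicitly bounded for each $p>0$. As $p\to0$ it increases to a finite function of $(\ve,k)$ that no computable function dominates. This is the behavior envisaged in \cite{LTV}.

The information responsible for Theorem~\ref{t:LTV} is carried by short cycles, and that theorem says nothing about regular graphs of large girth. For these graphs neighborhood statistics are trivial. Their colored statistics turn out to be ineffective nevertheless.

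\begin{theorem}[Regularity is ineffective for expanders of large girth]\label{t:girth}
For every $d\geq3$ there is $\theta<1$ with the following property. Let $g(\ve,k)$ be an arbitrary function. Suppose that every $d$-regular graph $G$ of girth at least $g(\ve,k)$, for which $P$ has second eigenvalue at most $\theta$, satisfies $\dist_k(G,G')\leq\ve$ for some admissible pair $G'$ on at most $N(\ve,k)$ vertices. Then $N$ computes the halting problem.
\end{theorem}

Both negative results hold even if $G'$ is only required to approximate the optima in \eqref{e:opt}. They come from a reduction that also settles the corresponding extremal problem.

\begin{theorem}[Extremal problems of large girth are uncomputable]\label{t:extremal}
Fix $d\geq3$. No algorithm, given $k$, rational $k$-color objectives $\varphi,\psi$, and a rational $\ve>0$, computes
\begin{equation}\label{e:gap}
\lim_{g\to\infty}\ \sup\big\{\opt_\varphi(G)-\opt_\psi(G)\ :\ G\text{ is $d$-regular of girth at least }g\big\}
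\end{equation}
with error at most $\ve$.
\end{theorem}

Like Theorem~\ref{t:LTV}, these results use the undecidability theorem of \cite{BCLV,BCV} as a black box. The task is to make that theorem visible in graphs whose cycles carry no usable information. We replace each point of a Schreier graph by an expander, and recover the points as the smallest almost invariant sets of a random walk. The relations of the Schreier graph then appear as restrictions on \emph{all} colorings of the large graph. The main difficulty is to carry out this recovery in an approximating graph, about which we know only a few optima, and whose degree is uncontrolled.

Our tool is a stability theorem for idempotent Markov operators (Lemma~\ref{l:idem}). It adapts the greedy argument of Kun's expander decomposition \cite{Kun}, with an argument using random signs that removes the dependence on the degree. The idea that approximate symmetries permute the expander components appears in the work of Kun and Thom \cite{KT}, who used it for products of groups with a Kazhdan factor. An earlier undecidability result for neighborhood statistics, with no error tolerance, is due to Cs\'oka \cite{Cs}.

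\subsection*{Organization}
In Section~\ref{s:main} we state the reduction (Proposition~\ref{p:main}) and deduce the negative results from it. Section~\ref{s:idem} proves the stability theorem, and Section~\ref{s:enc} proves the reduction. Section~\ref{s:open} lists open problems. Appendix~\ref{a:terms} converts iterated averages into objectives, and Appendix~\ref{a:dense} proves Theorem~\ref{t:phase}(1).

\section{Proof of Theorems~\ref{t:phase}(2), \ref{t:girth}, and \ref{t:extremal}}\label{s:main}

Let $\F_2$ be the free group on two generators. A \textbf{test} consists of a finite set $\cW\subseteq\F_2\setminus\{1\}$ and a function $\cT:2^{\cW}\to\mathbb{Q}$. For a nonempty finite $\F_2$-set $X$, that is, a finite Schreier graph, put
\[
\val(\cT,X)=\E_{x\in X}\,\cT(\mathrm{Stab}(x)\cap\cW),\qquad
\val_{\mathrm{sof}}(\cT)=\sup_X\val(\cT,X).
\]
We use the result of \cite{BCLV,BCV} in the form stated in \cite[Section 2]{LTV}.

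\begin{theorem}[\cite{BCLV,BCV}]\label{t:BCLV}
From a Turing machine $M$ one can compute a test $\cT$ and a rational $\lambda>0$ such that $\val_{\mathrm{sof}}(\cT)=1$ if $M$ halts, and $\val_{\mathrm{sof}}(\cT)\leq1-\lambda$ otherwise.
\end{theorem}

The \textbf{blow-up} $G[t]$ of a graph $G$ is obtained by replacing each vertex by $t$ twins and each edge by a complete bipartite graph. Thus $G[1]=G$, and $G[t]$ is $dt$-regular when $G$ is $d$-regular.

\begin{proposition}\label{p:main}
Fix $d\geq3$. There are $\theta<1$ and an algorithm with the following property. Given a test $\cT$ and a rational $\eta>0$, it outputs $k$, rational $k$-color objectives $\varphi,\psi$, and a rational $s\geq1$, such that $\Gamma=s(\opt_\varphi-\opt_\psi)$ satisfies the following.
\begin{enumerate}
\item Every admissible pair $Y$ has $\Gamma(Y)\leq\val_{\mathrm{sof}}(\cT)+\eta$.
\item Let $X$ be a finite $\F_2$-set and let $g\geq3$. There is an integer $a$ such that, for every sufficiently large even $r$, some $d$-regular graph $G$ on $ar$ vertices has girth at least $g$, has second eigenvalue at most $\theta$, and satisfies
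\[
\Gamma(G[t])\geq\val(\cT,X)-\eta\qquad\text{for all }t\geq1.
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{t:girth} and \ref{t:extremal}]
Given $M$, compute $\cT$ and $\lambda$ from Theorem~\ref{t:BCLV}. We may assume $\lambda\leq1$. Apply Proposition~\ref{p:main} with $\eta=\lambda/10$. If $M$ does not halt, then $\Gamma\leq1-9\eta$ on all admissible pairs. If $M$ halts, fix $X$ with $\val(\cT,X)\geq1-\eta$. Then $\Gamma\geq1-2\eta$ on the graphs of Proposition~\ref{p:main}(2), whose girth is arbitrarily large. Computing \eqref{e:gap} within $\ve=\eta/s$ would therefore decide whether $M$ halts. This proves Theorem~\ref{t:extremal}.

Now let $N$ be as in Theorem~\ref{t:girth}. Using $N$ as an oracle, compute the rational number
\[
b=\max\{\Gamma(Y):Y\text{ is an admissible pair on at most }N(\eta/s,k)\text{ vertices}\}.
\]
If $M$ does not halt, then $b\leq1-9\eta$. If $M$ halts, then \eqref{e:opt} gives $b\geq1-4\eta$.
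\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:phase}(2)]
Choose $(n_i,D_i)\in\cS$ with $D_i/n_i\to0$. After passing to a subsequence, either $D_i$ is a constant $d$, in which case we put $t_i=1$, or $D_i\to\infty$, in which case we put $d=3$ and $t_i=\lfloor D_i/3\rfloor$. In both cases $dt_i/D_i\to1$. The number $d$ does not depend on the machine, and we define $\Gamma$ and $b$ as above, using the given regularity bound.

Suppose that $M$ halts. Take $X$ as above, and take $a$ from Proposition~\ref{p:main}(2) with $g=3$. Let $r_i$ be the largest even integer with $ar_it_i\leq n_i$. Then $r_i\to\infty$, so for large $i$ the proposition provides a graph $G_i$ on $ar_i$ vertices. Add $n_i-ar_it_i=o(n_i)$ isolated vertices to $G_i[t_i]$, and raise its degree bound to $D_i$. The resulting pair belongs to our class. Objectives are bounded and Lipschitz, so these changes alter each optimum by $o(1)$. Hence the class contains a pair with $\Gamma\geq1-3\eta$, and $b\geq1-5\eta$. If $M$ does not halt, then $b\leq1-9\eta$ as before.
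\end{proof}

\begin{remark}
The proof shows that the triples $(\varphi,\psi,q)$, with $q$ rational, for which \eqref{e:gap} is less than $q$ do not form a computably enumerable set. So no sound, computably axiomatized theory proves all true strict inequalities of this kind.
\end{remark}

\section{Almost idempotent Markov operators}\label{s:idem}

From now on, a finite set $V$ carries the uniform probability measure $\mu$, and norms and inner products refer to $\mu$. The \textbf{averaging operator} of a partition of $V$ replaces a function by its mean on each part. It is an idempotent symmetric Markov matrix. The next lemma is a stable converse. Its hypothesis involves only bounded functions, so it can be checked using colorings.

\begin{lemma}\label{l:idem}
Let $T$ be a symmetric Markov matrix on $V$, and let $0<\delta\leq1$. Suppose that $\|T^2f-Tf\|_2\leq\delta$ whenever $|f|\leq1$. Then the averaging operator $E$ of some partition of $V$ satisfies
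\[
\|Tf-Ef\|_1=O(\delta^{1/4})\qquad\text{whenever }|f|\leq1.
\]
The implied constant is absolute.
\end{lemma}

\begin{proof}
Let $u$ be uniform in $V$, and let $v$ be obtained from $u$ by one step of $T$. Put $b(S)=\Pr(u\in S,\ v\notin S)$.

\emph{Step 1: passing to small sets.}
Call $S$ bad if $\|(T^2-T)\one_S\|_2^2>\delta\mu(S)$. Let $Z$ be the union of a maximal family of disjoint bad sets $Z_i$. With independent uniform signs $\xi_i$,
\[
\delta\mu(Z)\leq\sum_i\|(T^2-T)\one_{Z_i}\|_2^2
=\E_\xi\Big\|(T^2-T)\sum_i\xi_i\one_{Z_i}\Big\|_2^2\leq\delta^2.
\]
Thus $\mu(Z)\leq\delta$, and no set disjoint from $Z$ is bad.

\emph{Step 2: improving a set.}
Suppose that $S\cap Z=\emptyset$ and $b(S)\leq\mu(S)/20$. We claim that there is a set $S'$ with
\begin{equation}\label{e:improve}
\mu(S\triangle S')\leq0.3\,\mu(S),\qquad b(S')\leq5\delta^{1/4}\mu(S).
\end{equation}
Put $h=T\one_S$. Then $\|h\|_2^2\leq\mu(S)$. Since $S$ is not bad,
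\[
\E\,(h(u)-h(v))^2=2\langle h,(T-T^2)\one_S\rangle\leq2\delta^{1/2}\mu(S).
\]
By Cauchy--Schwarz,
\[
\int_0^12b(\{h^2>z\})\,dz=\E\,|h(u)^2-h(v)^2|\leq2\sqrt2\,\delta^{1/4}\mu(S).
\]
So the second inequality in \eqref{e:improve} holds for $S'=\{h^2>z\}$ with some $z\in[1/9,4/9]$. On $S\triangle S'$ we have $|h-\one_S|\geq1/3$, while $\|h-\one_S\|_1=2b(S)\leq\mu(S)/10$. This gives the first inequality.

\emph{Step 3: the partition.}
Put $V_0=Z$. Given $V_0,\dots,V_{i-1}$, choose a smallest nonempty set $S_i$ that is disjoint from them and has $b(S_i)\leq\mu(S_i)/20$. Put
\[
V_i=S_i'\setminus(V_0\cup\dots\cup V_{i-1}).
\]
By \eqref{e:improve}, $0.7\mu(S_i)\leq\mu(V_i)\leq1.3\mu(S_i)$. When no such $S_i$ exists, let the remaining vertices form the last part. Empty parts are discarded.

If $u,v\notin Z$ lie in different parts, then some $S_i'$ separates them: take the earlier of their two parts. So the probability $\beta$ that $u$ and $v$ lie in different parts satisfies
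\[
\beta\leq2\mu(Z)+2\sum_ib(S_i')\leq17\delta^{1/4}.
\]
If $W$ is contained in a part other than $Z$ and occupies at most half of it, then $b(W)\geq\mu(W)/20$. This follows from the minimality of $S_i$, or from the stopping rule for the last part.

\emph{Step 4: comparing the operators.}
Let $S\subseteq V$. For each part $V_i\neq Z$, let $W_i$ be the smaller of $V_i\cap S$ and $V_i\setminus S$. Then $\sum_ib(W_i)\leq\beta+\Pr(\one_S(u)\neq\one_S(v))$. Therefore
\[
\|\one_S-E\one_S\|_1\leq\mu(Z)+2\sum_i\mu(W_i)\leq\delta+40\beta+40\Pr(\one_S(u)\neq\one_S(v)).
\]
Let $|f|\leq1$, and integrate this inequality over the level sets of $h=Tf$. Since $\E(h(u)-h(v))^2=2\langle h,(T-T^2)f\rangle\leq2\delta$, we get
\[
\|Tf-ETf\|_1\leq2\delta+80\beta+40\sqrt{2\delta}.
\]
Finally, there is a $\pm1$-valued function $e$, constant on the parts, for which
\[
\|ETf-Ef\|_1=\langle e,Tf-f\rangle=\langle Te-e,f\rangle\leq2\beta.\qedhere
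\]
\end{proof}

\section{Encoding Schreier graphs into regular graphs}\label{s:enc}

Fix $d\geq3$ and a test $\cT$. Constants that depend only on $d$ are built into the algorithm.

Every permutation of a finite set is a product of two involutions, where the identity counts as an involution. So the finite $\F_2$-sets are exactly the sets with four involutions $\sigma_1,\dots,\sigma_4$, on which the generators act as $\sigma_1\sigma_2$ and $\sigma_3\sigma_4$. Write each $w\in\cW$ as a nonempty word in the $\sigma_i$, in the order in which they are applied, and denote the image of $x$ by $xw$. For $B\subseteq\cW$ put
\[
q_B(X)=\Pr_{x\in X}(xw\neq x\text{ for all }w\in B).
\]
By inclusion--exclusion, we can compute rationals $a_B$ such that
\begin{equation}\label{e:IE}
\val(\cT,X)=\sum_{B\subseteq\cW}a_Bq_B(X)\qquad\text{for all }X.
\end{equation}

It is convenient to allow iterated averages in an objective. A \textbf{term} is an expression built from rational constants and the indicators $\one_{c=j}$ of a coloring $c$, with a fixed finite set of colors, by addition, multiplication, and application of $P$. Several colorings can be combined into one. On a colored admissible pair $Y$, a term $\Phi$ evaluates to a function on the vertices. Let $\Phi^*(Y)$ be the maximum of its mean over all colorings.

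The operator $P$ contracts both $L^1$ and $L^\infty$. By induction, each term has a computable uniform bound. It also has a computable constant $C$ such that recoloring a set of measure $\rho$ changes its mean by at most $C\rho$. The following lemma is proved in Appendix~\ref{a:terms}.

\begin{lemma}\label{l:terms}
Given terms $\Phi,\Psi$ and a rational $\eta>0$, one can compute $k$, rational $k$-color objectives $\varphi,\psi$, and a rational $s\geq1$ such that $|s\opt_\varphi-\Phi^*|\leq\eta$ and $|s\opt_\psi-\Psi^*|\leq\eta$ on all admissible pairs.
\end{lemma}

\subsection{The models}

Call three involutions of a finite set \textbf{expanding} if the average of their permutation matrices has second eigenvalue at most $19/20$. We use two facts about independent uniform perfect matchings of an $r$-element set, as the even number $r$ tends to infinity.

First, three such matchings are expanding with probability tending to one \cite{Fri}, since $2\sqrt2/3<19/20$. Second, in the union of a fixed number of them, the numbers of short cycles are asymptotically independent Poisson variables \cite{Jan,MRRW}. So the union has girth at least $g$ with probability bounded away from zero. Consequently, for every large even $r$ we can choose a fixed number of matchings whose union has girth at least $g$, and in which prescribed triples are expanding.

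Let $X$ be a finite $\F_2$-set. Replacing $X$ by disjoint copies of itself preserves every $q_B$, so we may assume that $X$ also carries expanding involutions $\beta_1,\beta_2,\beta_3$. Let $L$ be a multiple of $20$, to be chosen in terms of $d$. Define involutions $\alpha_1,\dots,\alpha_{L/2}$ of $X$ by repeating the sequence
\[
\mathrm{id},\ \mathrm{id},\ \mathrm{id},\ \beta_1,\ \beta_2,\ \beta_3,\ \sigma_1,\ \sigma_2,\ \sigma_3,\ \sigma_4,
\]
and put $\alpha_{L+1-j}=\alpha_j$. Let $I\subseteq[L]$ consist of the indices assigned one of the first three entries, together with their mirror images.

Let $R$ be a set of large even size $r$. Assign $d-2$ perfect matchings of $R$ to each $1<j<L$, and $d-1$ to each of $j=1,L$. We require that the union of all these matchings has girth at least $g$. We also require that in each block $\{10i+1,\dots,10i+10\}$ the three indices from $I$ supply an expanding triple. Define a $d$-regular graph $G$ on $X\times R\times[L]$ by the edges
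\[
(x,y,j)\sim(x,y,j+1),\qquad (x,y,j)\sim(x\alpha_j,y\rho,j)\quad\text{for each $\rho$ assigned to }j.
\]
A cycle of $G$ must use edges of the second kind. These project to a closed nonbacktracking walk in the union of the matchings of $R$. So $G$ has girth at least $g$.

We call the graphs $G[t]$ the \textbf{models} of $X$. The \textbf{layer} of a vertex is its coordinate $\ell\in[L]$, and we put $\bar\ell=L+1-\ell$.

The layers are not marked in the graph, but they can be recognized from a coloring. Let $J$ be the symmetric Markov matrix on $[L]$ whose nonzero off-diagonal entries are $J(j,j\pm1)=1/d$. For a coloring $\tau:V\to[L]$ of any admissible pair, put
\[
\df(\tau)=\sum_{j=1}^L\big\|P\one_{\tau=j}-J(\tau(\cdot),j)\big\|_2^2.
\]
In a model, $\df(\ell)=\df(\bar\ell)=0$.

\begin{lemma}\label{l:rigid}
There are $L$, $\theta<1$, and $C_d$, depending only on $d$, such that in every model the second eigenvalue of $P$ is $\theta$, and every coloring $\tau$ satisfies
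\[
\min\{\mu(\tau\neq\ell),\mu(\tau\neq\bar\ell)\}\leq C_d\df(\tau).
\]
\end{lemma}

\begin{proof}
We first show that there is $\gamma=\gamma(d)>0$, independent of $L$, such that
\begin{equation}\label{e:new}
\langle f,f-Pf\rangle\geq\gamma\|f\|_2^2
\end{equation}
whenever $f$ has mean zero on every layer. The operator $P$ kills functions that have mean zero on every class of twins, so we may assume $t=1$. Let $f_j$ be the restriction of $f$ to layer $j$, viewed as a function on $X\times R$. Then
\[
dL\,\langle f,f-Pf\rangle=\sum_{j<L}\|f_j-f_{j+1}\|_2^2+\frac12\sum_j\sum_{\rho\text{ assigned to }j}\|f_j-f_j\circ(\alpha_j\times\rho)\|_2^2.
\]
Let $\mathcal E$ be the sum of the terms on the right that involve only one fixed block of ten layers, and let $j$ belong to that block. By the triangle inequality, every involution $\alpha_i\times\rho$ used in the block moves $f_j$ by $O(\sqrt{\mathcal E})$ in $L^2$. The expanding triple on $R$ gives $\|f_j-\bar f_j\|_2=O(\sqrt{\mathcal E})$, where $\bar f_j$ is the average over $R$. Hence each $\beta_i$ moves $\bar f_j$ by $O(\sqrt{\mathcal E})$. Since $\bar f_j$ has mean zero and the $\beta_i$ are expanding, $\|f_j\|_2=O(\sqrt{\mathcal E})$. These constants are absolute, and summing over blocks proves \eqref{e:new}.

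On functions of the layer, $P$ acts as $J$. The eigenvalues of $J$ are simple, and the second one is $\theta=1-\frac2d(1-\cos\frac\pi L)$, with eigenvector
\[
\chi(j)=\cos\frac{\pi(j-1/2)}{L}.
\]
Choose $L$ so that $\theta>1-\gamma/2$. By \eqref{e:new}, $\theta$ is the second eigenvalue of $P$. It is simple, and its distance from the rest of the spectrum is bounded below in terms of $d$.

Now let $\df(\tau)=\ve^2$. We may assume $\ve\leq1$, and implied constants may now depend on $d$. Taking means in the definition of $\df$ shows that the distribution of $\tau$ is $J$-invariant up to $O(\ve)$. It is therefore uniform up to $O(\ve)$, so $\|\chi\circ\tau\|_2=\|\chi\circ\ell\|_2+O(\ve)$. Also $\|(P-\theta)(\chi\circ\tau)\|_2=O(\ve)$. It follows that $\chi\circ\tau$ is within $O(\ve)$ in $L^2$ of either $\chi\circ\ell$ or $-\chi\circ\ell=\chi\circ\bar\ell$. Since $\chi$ is injective, the lemma follows.
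\end{proof}

\subsection{Reading the Schreier graph}

Fix this $L$. Let $Y$ be any admissible pair, with vertex set $V$, and let $\tau:V\to[L]$. Write $P_{ij}f=\one_{\tau=i}\,P(\one_{\tau=j}f)$. For an integer $m\geq1$, define
\begin{gather*}
P_0=\sum_{|i-j|=1}P_{ij}+\sum_{j\in I}P_{jj},\qquad
Uf=f+\tfrac12\big(P_0f-(P_0\one)f\big),\qquad T=U^m,\\
H_i=\frac{dL}{d-2}P_{6+i,6+i},\qquad S_i=TH_iT\qquad(1\leq i\leq4).
\end{gather*}
The matrices $U$ and $T$ are symmetric, Markov, and positive semidefinite. The matrices $H_i$ and $S_i$ are symmetric and entrywise nonnegative, with row sums at most $3L$. For $w=\sigma_{i_1}\cdots\sigma_{i_l}$ put $S_w=S_{i_1}\cdots S_{i_l}$. Finally, define
\begin{align*}
\err(\tau)&=\max_{f:V\to\{\pm1\}}\Big(\|T^2f-Tf\|_2^2+\sum_{i=1}^4\|S_i^2f-Tf\|_2^2+\sum_{i=1}^4\|S_i\one-\one\|_2^2\Big),\\
Q_B(\tau)&=\max_{(c_w:V\to[3])_{w\in B}}\ \E\prod_{w\in B}\frac12\sum_{j=1}^3\big(T\one_{c_w=j}-S_w\one_{c_w=j}\big)^2.
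\end{align*}
Each is the maximum of the mean of a term over the colorings other than $\tau$. The quantities $Q_B$ have a computable bound that is independent of $m$.

\begin{lemma}\label{l:complete}
In a model of $X$, for $\tau\in\{\ell,\bar\ell\}$, we have $\err(\tau)\to0$ and $Q_B(\tau)\to q_B(X)$ as $m\to\infty$. The rate is computable from $\cW$ and is uniform over $X$ and its models.
\end{lemma}

\begin{proof}
Let $E_X$ be the averaging operator for the fibers of the $X$-coordinate. For both choices of $\tau$, the operator $P_0$ uses the edges between layers and the edges inside the layers in $I$. These edges preserve the $X$-coordinate. The argument for \eqref{e:new}, using the expanding triple in layers $1,2,3$, gives
\[
\langle f,f-Uf\rangle\geq\gamma'\|f-E_Xf\|_2^2
\]
for some $\gamma'>0$ depending only on $d$ and $L$. To reduce this to $t=1$, note that $P_0$ kills functions with mean zero on each class of twins, and that $P_0\one\geq1/d$ is constant on such classes. Hence $\|T-E_X\|_{2\to2}\leq(1-\gamma')^m$.

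By the normalization of $H_i$, we have $E_XH_iE_Xf(x)=(E_Xf)(x\sigma_i)$. Since $\sigma_i$ is an involution, $\err(\tau)\to0$. Moreover, up to an error tending to zero uniformly in $L^2$, the factor indexed by $w$ in $Q_B$ is
\begin{equation}\label{e:factor}
\tfrac12\,|p_w(x)-p_w(xw)|^2.
\end{equation}
Here $p_w(x)\in\mathbb R^3$ is the distribution of $c_w$ on the fiber of $x$, and $|\cdot|$ is the Euclidean norm. The expression \eqref{e:factor} lies in $[0,1]$ and vanishes when $xw=x$. It equals $1$ at all other points if $c_w$ comes from a proper $3$-coloring of the nontrivial cycles of $w$ on $X$. Thus the limiting maximum is $q_B(X)$.
\end{proof}

The next lemma decodes an arbitrary admissible pair.

\begin{lemma}\label{l:decode}
From $\cW$ and a rational $\eta>0$ one can compute a rational $\delta>0$ with the following property. For every admissible pair $Y$, every $\tau$, and every $m$, if $\err(\tau)\leq\delta^2$, then some finite $\F_2$-set $X'$ satisfies $|Q_B(\tau)-q_B(X')|\leq\eta$ for all $B\subseteq\cW$.
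\end{lemma}

\begin{proof}
In this proof, $o(1)$ denotes a quantity of absolute value at most $C\delta^c$. The positive constants $C,c$ are computable from $\cW$ and do not depend on $Y$, $\tau$, or $m$. We take $\delta$ small. For operators, $A\approx A'$ means that $\|Af-A'f\|_1=o(1)$ for all $|f|\leq1$. This relation is preserved by multiplication on either side by an operator whose $L^1$ and $L^\infty$ norms are at most $3L$.

By convexity, the bounds in $\err(\tau)$ hold for all $|f|\leq1$. Lemma~\ref{l:idem} gives a partition $\mathcal P$ of $V$ whose averaging operator satisfies $E\approx T$. Put $K_i=EH_iE$. Then
\begin{equation}\label{e:K}
K_i\approx S_i,\qquad K_i^2\approx E,\qquad\|K_i\one-\one\|_1=o(1).
\end{equation}

\emph{Step 1: involutions of the set of parts.}
Fix $i$, and view $K=K_i$ as a nonnegative matrix indexed by the parts $x,y\in\mathcal P$. The weights $W(x,y)=\mu(x)K(x,y)$ are symmetric. The row sums $r(x)=\sum_yK(x,y)$ are at most $3L$. By \eqref{e:K},
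\[
\sum_{x,y}W(x,y)=1+o(1),\qquad\sum_{x,y}W(x,y)\,|r(y)-1|=o(1).
\]
Let $f$ take independent uniform signs on the parts. Averaging the identity $\langle f,K^2f\rangle=1+o(1)$ over the signs gives
\[
\sum_{x,y}W(x,y)K(y,x)=1+o(1).
\]
Consider the symmetric function
\[
\kappa(x,y)=|r(x)-1|+|r(y)-1|+\big(r(x)-K(x,y)\big)+\big(r(y)-K(y,x)\big).
\]
All four summands are nonnegative, and the preceding estimates give $\sum W\kappa\leq\zeta$ for some positive $\zeta=o(1)$. We may assume $\zeta\leq1/16$.

Call $x$ and $y$ \textbf{partners} if $\kappa(x,y)<\sqrt\zeta$, allowing $x=y$. Partners satisfy $K(x,y)>r(x)/2$, so each part has at most one partner. They also satisfy $K(x,y)=1+o(1)$ and $K(y,x)=1+o(1)$. By the symmetry of $W$,
\begin{equation}\label{e:size}
\mu(x)/\mu(y)=1+o(1).
\end{equation}
Pairs that are not partners have total weight at most $\sqrt\zeta$. So the parts that have partners cover a set of measure $1-o(1)$.

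Let $\sigma_i$ act on $\mathcal P$ by exchanging partners and fixing all other parts. If $x$ has a partner and $|f|\leq1$ is constant on parts, then $K_if(x)=f(x\sigma_i)+o(1)$.

\emph{Step 2: removing the weights.}
The parts may have very different sizes, so we do not take $X'=\mathcal P$. Instead, take $X'=V$, and number the vertices of each part $1,2,\dots$. If $x$ and $y$ are partners for $K_i$, let $\sigma_i$ exchange the $j$th vertex of $x$ and the $j$th vertex of $y$ whenever both exist. Let it fix all other vertices. This defines four involutions of $V$. They preserve the numbering, so each orbit meets each part at most once.

Let $[v]$ be the part containing $v$. By \eqref{e:size}, $[v\sigma_i]=[v]\sigma_i$ outside a set of measure $o(1)$. The involutions of $V$ preserve $\mu$. Induction on the length of $w\in\cW$, together with \eqref{e:K}, therefore gives
\begin{equation}\label{e:words}
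\mu\{v:[vw]\neq[v]w\}=o(1),\qquad
\E_v\big|S_wf(v)-(Ef)(vw)\big|=o(1)\quad\text{for }|f|\leq1.
\end{equation}

\emph{Step 3: comparing the values.}
Given colorings $c_w$, put $p_w=(E\one_{c_w=j})_{j\in[3]}$. By \eqref{e:words}, the factor indexed by $w$ in $Q_B$ equals $\frac12|p_w(v)-p_w(vw)|^2$ up to $o(1)$ in $L^1$. All factors are uniformly bounded, so these errors add in the product. As in \eqref{e:factor}, we obtain $Q_B(\tau)\leq q_B(X')+o(1)$.

For the reverse inequality, let $c_w$ be constant on parts and properly $3$-color the nontrivial cycles of $w$ on $\mathcal P$. If $vw\neq v$, then $[vw]\neq[v]$, since an orbit meets each part at most once. If also $[vw]=[v]w$, then $\frac12|p_w(v)-p_w(vw)|^2=1$. Hence $Q_B(\tau)\geq q_B(X')-o(1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:main}}

With the coefficients from \eqref{e:IE}, put
\[
Q^+(\tau)=\sum_{a_B>0}a_BQ_B(\tau),\qquad Q^-(\tau)=\sum_{a_B<0}|a_B|Q_B(\tau).
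\]
Define $q^\pm(X)$ in the same way, so that $\val(\cT,X)=q^+(X)-q^-(X)$. We choose three parameters $\Lambda_1$, $m$, $\Lambda_2$, in this order. Each choice is computable.

First, let $C_0$ bound $Q^+$ and $|\cT|$, independently of $m$. By Lemma~\ref{l:decode}, there is $\delta$ such that $\err(\tau)\leq\delta^2$ implies $Q^+(\tau)-Q^-(\tau)\leq\val_{\mathrm{sof}}(\cT)+\eta$. Put $\Lambda_1=2C_0/\delta^2$. Then, for every admissible pair and all $\tau$ and $m$,
\begin{equation}\label{e:sound}
Q^+(\tau)-Q^-(\tau)-\Lambda_1\err(\tau)\leq\val_{\mathrm{sof}}(\cT)+\eta.
\end{equation}
Indeed, when $\err(\tau)>\delta^2$ the left side is at most $-C_0$.

Second, use Lemma~\ref{l:complete} to choose $m$ such that, in every model of every $X$ and for $\tau\in\{\ell,\bar\ell\}$,
\begin{equation}\label{e:comp}
Q^+(\tau)\geq q^+(X)-\eta,\qquad Q^-(\tau)+\Lambda_1\err(\tau)\leq q^-(X)+\eta.
\end{equation}

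Third, with $m$ fixed, compute $C_1$ such that changing $\tau$ on a set of measure $\rho$ changes $Q^-(\tau)+\Lambda_1\err(\tau)$ by at most $C_1\rho$. Put $\Lambda_2=C_1C_d$, with $C_d$ as in Lemma~\ref{l:rigid}.

Using separate colorings for the separate maxima, we obtain terms $\Phi,\Psi$ with
\begin{align*}
\Phi^*&=\max_\tau\big(Q^+(\tau)-\Lambda_2\df(\tau)\big),\\
\Psi^*&=\max_\tau\big(Q^-(\tau)+\Lambda_1\err(\tau)-\Lambda_2\df(\tau)\big).
\end{align*}
On an arbitrary admissible pair, take $\tau$ attaining the first maximum and use it in the second. The terms $\Lambda_2\df(\tau)$ cancel, and \eqref{e:sound} gives
\[
\Phi^*-\Psi^*\leq\val_{\mathrm{sof}}(\cT)+\eta.
\]
On a model of $X$, Lemma~\ref{l:rigid} and the choice of $\Lambda_2$ show that the second maximum is attained at $\ell$ or $\bar\ell$. Using $\tau=\ell$ in the first maximum, \eqref{e:comp} gives
\[
\Phi^*-\Psi^*\geq\val(\cT,X)-2\eta.
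\]
Lemma~\ref{l:terms} replaces $\Phi,\Psi$ by objectives, with an additional error of at most $2\eta$. The graph $G$ has $|X|Lr$ vertices, and it has the required girth and second eigenvalue. Running the construction with $\eta/4$ in place of $\eta$ proves the proposition.\qed

\section{Open problems}\label{s:open}

Theorem~\ref{t:extremal} involves two objectives. Classical questions, such as the least independence ratio of $d$-regular graphs of large girth, involve only one.

\begin{problem}
Can $\liminf\opt_\psi(G)$, taken over $d$-regular graphs of girth tending to infinity, be computed to a given precision from $\psi$?
\end{problem}

Our models are expanders, but we recognize their layers using an eigenvalue close to $1$.

\begin{problem}
Does the class of $d$-regular Ramanujan graphs have a computable regularity bound?
\end{problem}

Theorem~\ref{t:phase} determines where the transition occurs, but not how fast the bound grows on the dense side.

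\begin{problem}
For which $\alpha\geq0$ do the admissible pairs of density at least $p$ have a regularity bound $C(\ve,k)\,p^{-\alpha}$, for all $p>0$, with a computable function $C$? Theorem~\ref{t:phase} excludes $\alpha=0$.
\end{problem}

We have not treated the other framework mentioned in \cite{LTV}, that of normalized homomorphism densities \cite{Fre}.

\appendix

\section{From terms to objectives}\label{a:terms}

\begin{proof}[Proof of Lemma~\ref{l:terms}]
We may assume that $\Phi$ and $\Psi$ use the same coloring $c$. List all their subterms of the form $Pg_1,\dots,Pg_r$, with inner subterms first. Let the integer $b$ bound their absolute values. For a large integer $h$, use the new colors
\[
(c,z_1,\dots,z_r),\qquad z_i\in[-b,b]\cap h^{-1}\mathbb Z.
\]
For a subterm $g$, let $\hat g$ be obtained by replacing each outermost occurrence of a $Pg_i$ by $z_i$. Thus $\hat g$ is a function of the new color alone. Put $e_i=z_i-P\hat g_i$. Given the new color of a vertex, $e_i$ is an affine function of the color frequencies among its neighbors.

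We have $z_i-Pg_i=e_i+P(\hat g_i-g_i)$. Polynomials are Lipschitz on bounded sets, and $P$ contracts $L^1$. So induction gives a computable $C$, independent of $h$, such that
\[
\|\hat\Phi-\Phi\|_1\leq C\sum_i\|e_i\|_1\leq\eta+\Lambda\sum_i\|e_i\|_2^2,\qquad\Lambda=\frac{rC^2}{4\eta}.
\]
Hence the mean of $\hat\Phi-\Lambda\sum_ie_i^2$ is at most $\Phi^*+\eta$ for every new coloring.

Conversely, take a coloring $c$ that is optimal for $\Phi$, and let $z_i$ be the value of $Pg_i$ rounded to the grid. Then $|\hat\Phi-\Phi|$ and all $|e_i|$ are $O(1/h)$, with a computable constant. For large $h$, the mean is therefore at least $\Phi^*-\eta$.

The same argument applies to $\Psi$. Dividing both expressions by a sufficiently large rational $s$ makes them rational objectives.
\end{proof}

\section{The dense case}\label{a:dense}

\begin{proof}[Proof of Theorem~\ref{t:phase}(1)]
Let $(G,D)$ have $n$ vertices and density $q\geq p$. Put $\delta=\ve p/(20k)$ and $m=\lceil\exp(C/\delta^2)\rceil$, where $C$ is a large absolute constant. If $n\leq m$, take $G'=G$.

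Otherwise, sample $m$ vertices independently, and let $G'$ be the graph they induce on $[m]$. By the second sampling lemma \cite[Lemma 10.16]{Lov}, the cut distance between $G$ and $G'$ is $O(1/\sqrt{\log m})$ with probability tending to one. Together with Hoeffding's inequality, this gives an outcome with cut distance at most $\delta$ and maximum degree at most $(q+\delta)m$. Put $D'=\min\{m,\lceil(q+\delta)m\rceil\}$ and $q'=D'/m$, so that $q\leq q'\leq q+2\delta$.

Represent the two graphs by step functions $W,W'$ on $[0,1]^2$ with $\|W-W'\|_\square\leq2\delta$. Viewing these as integral operators, we have
\[
\|Wf/q-W'f/q'\|_1\leq6\delta/p\qquad\text{for all measurable }f:[0,1]\to[0,1].
\]
A coloring of either graph gives a coloring of $[0,1]$. Averaging it over the steps of the other graph gives a probability vector $x(v)=(x_j(v))_{j\in[k]}$ at each vertex $v$ of that graph. The original star statistic is within $6k\delta/p$ of the law of $(i,(Px_j(v))_j)$, where $v$ is uniform and $i$ has distribution $x(v)$.

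Now choose the colors $c(v)$ independently with distributions $x(v)$. Both degree bounds are at least $pm$, so
\[
\E\,|P\one_{c=j}(v)-Px_j(v)|\leq(pm)^{-1/2}.
\]
Partition $[0,1]^k$ into $A=\lceil10k/\ve\rceil^k$ cubes of $\ell^1$ diameter at most $\ve/10$. Consider the empirical distribution of the pair consisting of $c(v)$ and the cube containing $(Px_j(v))_j$. By a variance bound and Cauchy--Schwarz, its expected $\ell^1$ distance from its mean is at most $\sqrt{kA/m}$. So some coloring $c$ has a star statistic within
\[
\frac{6k\delta}{p}+\frac{k}{\sqrt{pm}}+\frac{\ve}{5}+\sqrt{\frac{kA}{m}}\leq\ve
\]
of the original one. The argument applies in both directions, and hence $\dist_k(G,G')\leq\ve$.
\end{proof}

\end{document}
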